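\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\wa}{\mathbf a}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Exact Mixing Rates for Random L-S-V Maps\\ Sampled Over Unbounded Parameter Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compose Liverani--Saussol--Vaienti (L-S-V) maps whose parameters are drawn independently from a law $\nu$ on $(0,\infty)$. We assume only that $\alpha=\inf\operatorname{supp}\nu$ is positive. For $\alpha<1$ we find the leading term of the correlations, with its constant, and show that the rate is the same on average and along almost every sequence of maps. Earlier results for general $\nu$ were upper bounds, and earlier almost sure bounds excluded parameters above $1$. For ergodic, rather than independent, parameters we find the exact exponent. The leading term is valid for every ergodic process with marginal $\nu$ if and only if $\nu$ has an atom at $\alpha$. We also obtain the annealed mixing asymptotics for $\alpha\ge1$, and annealed limit laws for all $\alpha<1$, including the cases left open by Bose, Quas and Tanzi.
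\end{abstract}

\section{Introduction}

For $\gamma>0$, the L-S-V map \cite{LSV} with parameter $\gamma$ is
\[
f_\gamma(x)=\begin{cases}x(1+(2x)^\gamma)&0\le x\le\frac12,\\ 2x-1&\frac12<x\le1.\end{cases}
\]
Orbits linger near the neutral fixed point $0$, and they linger longer as $\gamma$ grows. For $\gamma<1$ correlations decay like $n^{1-1/\gamma}$ \cite{Young}, with a leading term found by Sarig \cite{Sarig} and Gou\"ezel \cite{Gsharp}. The limit laws are in \cite{Gclt}. For $\gamma\ge1$ the invariant density is not integrable, and the mixing asymptotics are in \cite{MT,Ginf}.

Suppose now that the parameter is drawn at each step from a law $\nu$, and let $\alpha=\inf\operatorname{supp}\nu$. One can average over the parameters (\emph{annealed} results) or fix a typical sequence (\emph{quenched} results). Annealed rates and limit laws for finitely many parameters in $(0,1]$ are in \cite{BBD,BB}. Bose, Quas and Tanzi \cite{BQT} allowed parameters above $1$. For $0<\alpha<1$, and $\nu$ either compactly supported or a Pareto law, they bounded annealed correlations by $O(n^{1-1/a})$ for every $a\in(\alpha,1)$. They also proved limit laws, leaving open unbounded supports, the value $\alpha=\frac12$, and observables vanishing at $0$.

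Quenched upper bounds were proved in \cite{BBR} for independent parameters, and in \cite{KL2,DHL} for dependent ones, always with parameters below $1$. In particular Korepanov and Lepp\"anen \cite{KL2}, building on \cite{KL1}, treat every ergodic process with values in some $(0,\gamma^*]$, $\gamma^*<1$. Whenever $\nu((0,a])>0$ they obtain the rate $O(n^{1-1/a})$, and the faster rate $O(n^{-1/a})$ for the difference of two H\"older densities.

This paper removes the upper restriction on the parameters from both groups of results, and replaces the upper bounds by asymptotic equalities. No moment or smoothness condition is placed on $\nu$.

With unbounded parameters there is no uniform distortion bound, so we do not induce. We use instead the fact that transfer operators of convex maps preserve non-increasing functions. This goes back to Lasota and Yorke \cite{LY}. It is used in \cite{LSV}, and by Inoue and Toyokawa \cite{IT} to construct $\sigma$-finite stationary measures for random convex maps. We couple two non-increasing densities by subtracting constants, as Cui \cite{Cui} and Cui and Lepp\"anen \cite{CL} do for exponentially mixing systems. The main new steps are a convolution inequality for the uncoupled mass (Lemma~\ref{lem:couple}) and the identification of the leading term (Proposition~\ref{prop:exp}). For the averaged operator, subtracting constants is a splitting in the spirit of Nummelin \cite{Num}. It reduces the infinite measure case and the limit laws to scalar renewal theory.

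\section{Setting and Results}

Let $\sigma$ be the shift on $\Omega=(0,\infty)^{\mathbb Z}$, and let $\PP$ be an ergodic invariant probability with one-dimensional marginal $\nu$. The \emph{i.i.d.\ case} is $\PP=\nu^{\mathbb Z}$. Write $m$ for Lebesgue measure on $[0,1]$, $m(\phi)=\int\phi\,dm$, and $\|\cdot\|_1$ for the norm of $L^1(m)$. Functions in $\BV$, the space of functions of bounded variation, are taken left-continuous. Let $P_\gamma$ be the transfer operator of $f_\gamma$ with respect to $m$, and put
\[
f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0},\qquad
P^n_\omega=P_{\omega_{n-1}}\cdots P_{\omega_0},\qquad P=\int P_\gamma\,d\nu(\gamma).
\]
In the i.i.d.\ case $m(\psi P^n\phi)=\iint\psi(f_\omega^nx)\phi(x)\,dm\,d\PP$.

For $\alpha>0$ and $0<x\le\frac12$ define
\[
\Lambda(x)=\int(2x)^\gamma\,d\nu(\gamma),\qquad q(x)=\int_x^{1/2}\frac{dy}{y\Lambda(y)},\qquad \xi=q^{-1}.
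\]
The function $q$, introduced in \cite{BQT}, approximates the time needed to escape from $x$. Its inverse $\xi$ is regularly varying with index $-1/\alpha$ (Lemma~\ref{lem:rv}).

\paragraph{Decay of correlations.}

\begin{theorem}[Annealed asymptotics]\label{thm:ann}
Let the parameters be i.i.d.\ with $0<\alpha<1$. There is a unique absolutely continuous stationary probability $\pi$. Its density $h$ is positive and continuous on $(0,1]$. Put
\[
\kappa=\tfrac12h(\tfrac12),\qquad c_n=\kappa\int_n^\infty\xi(t)\,dt\sim\frac{\kappa\alpha}{1-\alpha}\,n\xi(n).
\]
Let $\phi\in\BV$, and let $\psi$ be bounded, measurable and continuous at $0$.
\begin{itemize}
\item[(i)] We have $\|P^n\phi-m(\phi)h\|_1=(2|m(\phi)|+o(1))c_n$ and
\[
m(\psi P^n\phi)-m(\phi)\pi(\psi)=\big(m(\phi)[\pi(\psi)-\psi(0)]+o(1)\big)c_n.
\]
\item[(ii)] If $m(\phi)=0$, then $A(\phi)=\phi(0+)+\frac12\sum_{s\ge0}P^s\phi(\frac12+)$ converges absolutely, and
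\[
\|P^n\phi\|_1=(2|A(\phi)|+o(1))\xi(n),\qquad
m(\psi P^n\phi)=\big(A(\phi)[\psi(0)-\pi(\psi)]+o(1)\big)\xi(n).
\]
\item[(iii)] If $\phi$ is Lipschitz, then
\[
m(\psi P^n(\phi h))-\pi(\phi)\pi(\psi)=\big([\pi(\phi)-\phi(0)][\pi(\psi)-\psi(0)]+o(1)\big)c_n.
\]
\end{itemize}
\end{theorem}

Since $c_n=n^{1-1/\alpha+o(1)}$, the norm estimate in (i) contains Theorem 2.1 of \cite{BQT} and shows that its exponent is optimal. By Lemma~\ref{lem:rv}, the endpoint bound $O(n^{1-1/\alpha})$ holds if and only if $\nu(\{\alpha\})>0$. If $\nu$ has a density tending to $\varrho\in(0,\infty)$ at $\alpha+$, as uniform and Pareto laws do, then $\Lambda(x)\sim\varrho(2x)^\alpha/\log(1/x)$, and so
\begin{equation}\label{eq:example}
\xi(n)\sim\frac12\Big(\frac{\log n}{\alpha^2\varrho\,n}\Big)^{1/\alpha},\qquad c_n\asymp n^{1-1/\alpha}(\log n)^{1/\alpha}.
\end{equation}
(For Pareto laws the upper bound in \cite{BQT} allows $\phi\in L^\infty$, which we do not recover.) The functional $A$ is not zero, since telescoping gives $A(1-P1)=-\kappa$.

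\begin{theorem}[Quenched asymptotics]\label{thm:que}
Let $\PP$ be ergodic with $\alpha<1$. There is an a.s.\ unique measurable family of probabilities $\pi_\omega=h_\omega\,dm$ with $P_{\omega_0}h_\omega=h_{\sigma\omega}$. Put $D_n=\|P_\omega^n1-h_{\sigma^n\omega}\|_1$.
\begin{itemize}
\item[(a)] Let $a<1$ and $\nu((0,a])>0$. Almost surely $D_n=O(n^{1-1/a})$, and $\|P^n_\omega\phi\|_1=O(n^{-1/a})$ for all $\phi\in\BV$ with $m(\phi)=0$. In the i.i.d.\ case both bounds also hold in $L^2(\PP)$. If $\alpha>0$, then $\liminf n^{1/\alpha-1}D_n>0$ almost surely.
\item[(b)] Let $\alpha>0$, and suppose that the parameters are i.i.d.\ or that $\nu(\{\alpha\})>0$. Define $c_n$ with $\kappa=\frac12\E h_\omega(\frac12+)$, which is positive and agrees with the previous $\kappa$ in the i.i.d.\ case. Then almost surely
\[
D_n\sim2c_n.
\]
More generally, (i)--(iii) hold almost surely for all $\phi,\psi$, with the following replacements. Each $P^k$ becomes $P^k_\omega$, including in the definition of $A$. The terms $\phi h$ and $\pi(\phi)$ become $\phi h_\omega$ and $\pi_\omega(\phi)$. The other occurrences of $h$ and $\pi$ become $h_{\sigma^n\omega}$ and $\pi_{\sigma^n\omega}$.
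\item[(c)] Let $\alpha>0$, $\nu(\{\alpha\})=0$ and $\epsilon_n\to0$. For some ergodic $\PP$ with marginal $\nu$, almost surely $D_n\ge n^{1-1/\alpha+\epsilon_n}$ infinitely often.
\end{itemize}
\end{theorem}

Thus for $0<\alpha<1$ we have $D_n=n^{1-1/\alpha+o(1)}$ for every ergodic process. By (c), the $o(1)$ has no universal rate unless $\nu$ has an atom at $\alpha$, so the alternative in (b) cannot simply be dropped. For $\alpha=0$, part (a) gives decay faster than every power, and we do not determine the exact rate.

The next result covers the remaining range.

\begin{theorem}\label{thm:inf}
Let the parameters be i.i.d.\ with $\alpha\ge1$. Put $a_n=\Gamma(\frac1\alpha)\Gamma(1-\frac1\alpha)\,n\xi(n)$ if $\alpha>1$, and $a_n=\int_0^n\xi(t)\,dt$ if $\alpha=1$. There is a positive, continuous, non-integrable $h$ with $Ph=h$ and $h(\frac12)=2$ such that, for all $\phi\in\BV$,
\[
a_nP^n\phi\to m(\phi)h\quad\text{uniformly on compact subsets of }(0,1].
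\]
There is no absolutely continuous stationary probability.
\end{theorem}

\paragraph{Convergence to limit laws.}
The three cases left open in \cite{BQT} are included in the following statement.

\begin{theorem}\label{thm:lim}
Let the parameters be i.i.d.\ with $0<\alpha<1$. Let $\phi$ be Lipschitz with $\pi(\phi)=0$, and put $S_n=\sum_{j<n}\phi\circ f^j_\omega$. The following limits hold in distribution, under $\PP\otimes m$ and under $\PP\otimes\pi$.
\begin{itemize}
\item[(i)] If $\alpha<\frac12$ or $\phi(0)=0$, then $S_n/\sqrt n$ tends to a centred, possibly degenerate, Gaussian.
\item[(ii)] If $\alpha=\frac12$, then $S_n/B_n\to\mathcal N(0,\phi(0)^2)$, where $B_n\to\infty$ satisfies $B_n^2\sim2\kappa n\int_0^{B_n}t\xi(t)\,dt$. Here $B_n/\sqrt n\to\infty$ for every such $\nu$.
\item[(iii)] If $\alpha>\frac12$, then $S_n/B_n\to\phi(0)\mathcal Z$, where $B_n=q(1/(\kappa n))$ and
\[
\log\E e^{it\mathcal Z}=\frac1\alpha\int_0^\infty(e^{ity}-1-ity)\,y^{-1-1/\alpha}\,dy.
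\]
\end{itemize}
\end{theorem}

For example, in the situation of \eqref{eq:example} with $\alpha=\frac12$, one has $B_n\asymp\sqrt{n\log^3n}$.

We use without comment the uniform convergence theorem, Karamata's theorem and the theorem on inverses for regularly varying functions \cite[\S1.5]{BGT}. Sequences such as $n^{-1/a}$, $n\xi(n)$ and $\xi(n)/n$ are given the value $1$ at $n=0$.

\section{Bound on the Uncoupled Mass}\label{sec:couple}

Let $g_\gamma:[0,1]\to[0,\frac12]$ be the inverse of the left branch. It is increasing, concave and $C^1$, with $g_\gamma'(0)=1$ and $g_\gamma'(1)=1/(2+\gamma)$. Also $g_\gamma(x)$ is non-decreasing in $\gamma$. We have $P_\gamma=L_\gamma+R$, where
\[
L_\gamma u=(u\circ g_\gamma)\,g_\gamma',\qquad Ru(x)=\tfrac12u(\tfrac{x+1}2).
\]
Let $\D$ be the cone of non-negative, non-increasing, left-continuous, integrable functions on $(0,1]$. Every element of $\BV$ is a difference of two bounded elements of $\D$. Both $L_\gamma$ and $R$ preserve $\D$, and $L_\gamma$ does not increase the supremum norm. For $u\in\D$,
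\begin{equation}\label{eq:cone}
u(1)\le m(u),\qquad \|Ru\|_\infty=\tfrac12u(\tfrac12+)\le m(u),\qquad u(x)\ge\int_x^1u .
\end{equation}

Fix $\omega$. For $s\le t$ put
\[
g_{s,t}=g_{\omega_s}\circ\dots\circ g_{\omega_{t-1}},\qquad x_{s,t}=g_{s,t}(1),\qquad L_{s,t}=L_{\omega_{t-1}}\cdots L_{\omega_s},
\]
and define $P_{s,t}$ like $L_{s,t}$. Empty compositions are the identity. The number $x_{s,t}$ decreases when $[s,t]$ is enlarged. Changing variables, and splitting according to the last use of the right branch, we get
\begin{equation}\label{eq:last}
\int_0^xL_{s,t}u=\int_0^{g_{s,t}(x)}u,\qquad P_{s,t}=L_{s,t}+\sum_{j=s}^{t-1}L_{j+1,t}RP_{s,j}.
\end{equation}

Let $u,v\in\D$ with $m(u)=m(v)\le1$. Set $u_0=u$, $v_0=v$ and
\[
b_t=\min\{P_{\omega_t}u_t(1),P_{\omega_t}v_t(1)\},\qquad u_{t+1}=P_{\omega_t}u_t-b_t,\qquad v_{t+1}=P_{\omega_t}v_t-b_t.
\]
Then $u_t,v_t\in\D$. They have a common integral $\mu_t$, the \emph{uncoupled mass}, and $\mu_{t+1}=\mu_t-b_t$. The function $w_t=P_{0,t}(u-v)$ equals $u_t-v_t$, so
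\begin{equation}\label{eq:w}
\|w_t\|_1\le2\mu_t,\qquad\|Rw_t\|_\infty\le\mu_t.
\end{equation}
Write $W(x)=\max\{\int_0^xu,\int_0^xv\}$.

\begin{definition}
Fix $N\ge1$ and $\theta\in(0,1]$. An interval $[r,t]$ of integers is \emph{good} if $t-r\ge N$, $g'_{t-N,t}(1)\ge\theta$ and $\sum_{r<j\le t-N}x_{j,t}\le\frac12$.
\end{definition}

\begin{lemma}\label{lem:couple}
If $[r,t]$ is good and $r\ge0$, then
\[
\mu_t\le(1-\tfrac\theta2)\mu_r+W(x_{0,t})+x_{r,t}\sum_{j<r}\mu_j.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the sum of the last two terms, and let $s=t-N$. By \eqref{eq:cone}, $u_{j+1}\le L_{\omega_j}u_j+\mu_j$. Hence $u_s\le L_{0,s}u+\sum_{j<s}\mu_jL_{j+1,s}1$, and
\[
\int_0^{x_{s,t}}u_s\le W(x_{0,t})+\sum_{j<s}\mu_jx_{j+1,t}\le\Delta+\tfrac12\mu_r.
\]
Using \eqref{eq:cone} again,
\[
P_{s,t}u_s(1)\ge L_{s,t}u_s(1)\ge\theta u_s(x_{s,t})\ge\theta(\mu_s-\tfrac12\mu_r-\Delta).
\]
On the other hand $P_{s,t}u_s=u_t+\sum_{j=s}^{t-1}b_jP_{j+1,t}1$ and $P_{j+1,t}1(1)\le1$. Therefore $P_{s,t}u_s(1)\le u_t(1)+\mu_s-\mu_t$.

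Both estimates also hold for $v$, and one of $u_t(1)$, $v_t(1)$ is zero. Thus $\mu_s-\mu_t\ge\theta(\mu_s-\frac12\mu_r-\Delta)$. The lemma follows because $\mu_s\le\mu_r$.
\end{proof}

We solve inequalities of this type with the following lemma.

\begin{lemma}\label{lem:rec}
Let $d_n,\rho_n>0$ be regularly varying with indices in $[-\beta,0]$, and let $\sum d_n<\infty$. Let $0<\delta<1$ and $0\le\eta<\delta^\beta$. Suppose that $z_n\in[0,1]$ and that, for $n\ge n_0$,
\[
z_n\le\eta\max_{\delta n\le i<n}z_i+K\Big(\rho_n+d_n\sum_{i<n}z_i\Big).
\]
Then $z_n\le C(\rho_n+d_n\sum_{i<n}\rho_i)$, where $C$ depends on $(z_n)$ only through $K$ and $n_0$.
\end{lemma}

\begin{proof}
Put $s_n=\sum_{i<n}z_i$ and $E_n=\rho_n+d_ns_n$. There are $\eta'<1$ and $n_1\ge n_0$, not depending on $(z_n)$, such that $\eta E_i\le\eta'E_n$ whenever $n\ge n_1$ and $\delta n\le i<n$. By induction $z_n\le C_1E_n$, where $C_1$ is the larger of $K/(1-\eta')$ and $\max_{n<n_1}1/\rho_n$. Hence $s_{n+1}\le(1+C_1d_n)s_n+C_1\rho_n$. This gives $s_n\le C_1\prod_{i\ge0}(1+C_1d_i)\sum_{i<n}\rho_i$.
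\end{proof}

\section{Estimates on the Escape from the Neutral Point}

For compactly supported $\nu$ and i.i.d.\ parameters, regular variation of $q$ and concentration of escape times were proved in \cite{BQT}. We need versions without these restrictions.

\begin{lemma}\label{lem:rv}
Let $\alpha>0$. Then $\Lambda$ is regularly varying at $0$ with index $\alpha$, and $q(x)\sim1/(\alpha\Lambda(x))$. The function $\xi$ is regularly varying with index $-1/\alpha$, and
\[
n^{1/\alpha}\xi(n)\to\tfrac12(\alpha\,\nu(\{\alpha\}))^{-1/\alpha}\in(0,\infty].
\]
Moreover, as $x\to0$, uniformly in $\gamma\ge\alpha$,
\begin{equation}\label{eq:step}
q(g_\gamma(x))-q(x)\sim(2x)^\gamma/\Lambda(x).
\end{equation}
\end{lemma}

\begin{proof}
The probability $(2x)^\gamma d\nu(\gamma)/\Lambda(x)$ gives $[\alpha+2\epsilon,\infty)$ mass at most $(2x)^\epsilon/\nu([\alpha,\alpha+\epsilon])$. So it converges weakly to the point mass at $\alpha$ as $x\to0$. Integrating $c^\gamma$ gives $\Lambda(cx)/\Lambda(x)\to c^\alpha$ for $0<c\le1$. Also $\Lambda(x)/(2x)^\alpha\to\nu(\{\alpha\})$. The claims about $q$ and $\xi$ follow.

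If $y=g_\gamma(x)$, then $x-y=y(2y)^\gamma$ and
\[
1\le(x/y)^{1+\gamma}\le\exp\big((1+\gamma)(2x)^\gamma\big).
\]
The right side tends to $1$ uniformly in $\gamma\ge\alpha$. Thus $x-y\sim x(2x)^\gamma$, and $z\Lambda(z)\sim x\Lambda(x)$ for $z\in[y,x]$. This proves \eqref{eq:step}.
\end{proof}

Taking $\nu$ to be a point mass recovers the classical estimate
\begin{equation}\label{eq:det}
g_a^k(1)\sim\tfrac12(ak)^{-1/a}.
\end{equation}

Say that an estimate holds \emph{on long intervals} if, for each fixed $K$, it holds as $t-s\to\infty$ subject to $|s|,|t|\le K(t-s)$. By Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$, ergodic averages over $[s,t)$ converge almost surely on long intervals.

\begin{proposition}\label{prop:x}
\begin{itemize}
\item[(a)] If $\nu((0,a])>0$, then a.s.\ $x_{s,t}=O((t-s)^{-1/a})$ on long intervals. In the i.i.d.\ case also $\|x_{0,n}\|_{L^2(\PP)}=O(n^{-1/a})$. If $\alpha>0$, then a.s.\ $x_{s,t}\ge g_\alpha^{t-s}(1)$.
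\item[(b)] In the i.i.d.\ case with $\alpha>0$, for each $\epsilon>0$ there are $C,c>0$ such that
\[
\PP(|x_{0,n}/\xi(n)-1|>\epsilon)\le Ce^{-c\sqrt n}.
\]
\item[(c)] Let $\alpha>0$. If the parameters are i.i.d.\ or $\nu(\{\alpha\})>0$, then a.s.\ $x_{s,t}\sim\xi(t-s)$ on long intervals.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Monotonicity in $\gamma$ and the bound $g_\gamma(x)\le x$ give $g_\alpha^{t-s}(1)\le x_{s,t}\le g_a^k(1)$, where $k$ is the number of $j\in[s,t)$ with $\omega_j\le a$. Apply \eqref{eq:det} together with Birkhoff's theorem or Hoeffding's inequality.

For the other parts put $n=t-s$, $y_k=x_{t-k,t}$ and $\gamma_k=\omega_{t-k-1}$, so that $y_{k+1}=g_{\gamma_k}(y_k)$. For $k\ge1$ let $Z_k=(2y_k)^{\gamma_k}/\Lambda(y_k)$. Since $\xi$ is regularly varying, it is enough to show that $q(y_n)/n$ is close to $1$. Fix $\epsilon>0$. By \eqref{eq:step}, for all small $\eta>0$,
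\begin{equation}\label{eq:Z}
y_l\le\eta\quad\Longrightarrow\quad\Big|q(y_n)-q(y_l)-\sum_{l\le k<n}Z_k\Big|\le\epsilon\sum_{l\le k<n}Z_k.
\end{equation}
Also $0\le q(y_l)\le q(g_\alpha^l(1))=l^{1+o(1)}$, and this bound is $O(l)$ if $\nu(\{\alpha\})>0$.

(b) Take $l=\lceil\sqrt n\rceil$, so that $q(y_l)=o(n)$. As in (a), $\PP(y_l>\eta)\le Ce^{-cl}$. The variables $Z_k-1$ are martingale differences. The function $(2x)^\alpha/\Lambda(x)$ is slowly varying and $y_k\ge g_\alpha^n(1)$, so $0\le Z_k\le Cn^{1/4}$ for $k\le n$. Azuma's inequality gives
\[
\PP\Big(\Big|\sum_{l\le k<n}(Z_k-1)\Big|>\epsilon n\Big)\le2e^{-c\sqrt n}.
\]
Now use \eqref{eq:Z}.

(c) In the i.i.d.\ case use (b) and Borel--Cantelli, since for fixed $K$ there are $O(n)$ admissible intervals of length $n$. If $p=\nu(\{\alpha\})>0$, take $l=\lceil\epsilon n\rceil$. Then $y_l\le\eta$ for large $n$, by (a). If $\eta$ is small, then for $k\ge l$
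\[
(1-\epsilon)1_{\{\gamma_k=\alpha\}}\le pZ_k\le(2\eta)^{\gamma_k-\alpha},\qquad\text{and}\qquad\int(2\eta)^{\gamma-\alpha}d\nu\le(1+\epsilon)p.
\]
Birkhoff's theorem and \eqref{eq:Z} give $q(y_n)=(1+O(\epsilon))n$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Exact Decay of Correlations}

\subsection{Outline of the proofs of Theorems \ref{thm:ann} and \ref{thm:que}}

Step 1 constructs $h_\omega$ and proves upper bounds of the correct order. Step 2 computes the mass of $h_\omega$ near $0$ and proves the lower bounds. Step 3 shows that, to leading order, $w_n$ consists of mass that is still trapped near $0$, together with an opposite amount that has reached equilibrium.

Throughout this section $\alpha<1$. Let $\zeta_n=n^{-1/a}$, where $a<1$ and $\nu((0,a])>0$. Under the hypotheses of Proposition~\ref{prop:x}(c) we also allow $\zeta_n=\xi(n)$. In both cases $\zeta_n$ has index $-\beta<-1$, and a.s.\ $x_{s,t}=O(\zeta_{t-s})$ on long intervals. Define
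\[
\Sigma_\omega(x)=\sum_{j\le0}g_{j,0}(x).
\]
Almost surely this is finite, tends to $0$ with $x$, and satisfies $\Sigma_\omega(x_{0,n})=\sum_{j\le0}x_{j,n}=O(n\zeta_n)$.

\subsection{Step 1}

\begin{lemma}\label{lem:h}
There is a measurable family of probability densities $h_\omega\in\D$, depending only on $(\omega_j)_{j<0}$, such that a.s.\ $\int_0^xh_\omega\le\Sigma_\omega(x)$ for all $x$ and $P_{\omega_0}h_\omega=h_{\sigma\omega}$.
\end{lemma}

\begin{proof}
The families $(u_\omega)$ with all these properties except the last form a closed convex set $\mathcal K\subset L^1(\PP\otimes m)$, which contains $1$. For a measurable set $E$ with fibres $E_\omega$, monotonicity gives $\int_Eu\le\E\min\{1,\Sigma_\omega(m(E_\omega))\}$. So $\mathcal K$ is uniformly integrable, and therefore weakly compact.

The bounded linear map $u\mapsto(P_{\omega_{-1}}u_{\sigma^{-1}\omega})_\omega$ preserves $\mathcal K$, by \eqref{eq:cone} and the identity $\Sigma_{\sigma^{-1}\omega}(g_{\omega_{-1}}(x))+x=\Sigma_\omega(x)$. The Markov--Kakutani theorem gives a fixed point.
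\end{proof}

Write $h_n=h_{\sigma^n\omega}$. We apply Section~\ref{sec:couple} in two cases:
\begin{itemize}
\item[(I)] $u,v\in\D$ are bounded by $1$ and $m(u)=m(v)$. Here we put $\rho_n=\zeta_n$.
\item[(II)] $u=h_0$ and $v=1$. Here we put $\rho_n=n\zeta_n$.
\end{itemize}
We have $W(x)\le x$ in case (I) and $W(x)\le\Sigma_\omega(x)$ in case (II). Hence $W(x_{0,n})=O(\rho_n)$ almost surely. In the i.i.d.\ case this also holds in $L^2(\PP)$, because $\|x_{s,t}\|_{L^2(\PP)}=O(\zeta_{t-s})$.

\begin{proposition}\label{prop:upper}
Almost surely $\mu_n\le C(\omega)\rho_n$, with $C(\omega)$ independent of $u$ and $v$. In the i.i.d.\ case, with $u,v$ non-random in case (I), we also have $\|\mu_n\|_{L^2(\PP)}=O(\rho_n)$.
\end{proposition}

\begin{proof}
Choose $N$, and then $\theta$, so that
\[
G=\Big\{\omega:\ \sum_{j\le-N}x_{j,0}\le\tfrac12,\quad g'_{-N,0}(1)\ge\theta\Big\}
\]
has probability at least $\frac12$. If $\sigma^t\omega\in G$ and $r\le t-N$, then $[r,t]$ is good. Fix $k$ with $\eta:=(1-\theta/4)^k<2^{-\beta}$, and put $r_i=\lceil n/2+in/(4k)\rceil$ for $0\le i\le2k$.

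By Birkhoff's theorem, for large $n$ each interval $(r_{2i+1},r_{2i+2}]$ contains a time $t_i$ with $\sigma^{t_i}\omega\in G$. The $k$ intervals $[r_{2i},t_i]$ are good, and $x_{r_{2i},t_i}=O(\zeta_n)$. Applying Lemma~\ref{lem:couple} to each of them gives
\begin{equation}\label{eq:murec}
\mu_n\le\eta\mu_{\lceil n/2\rceil}+K\Big(\rho_n+\zeta_n\sum_{j<n}\mu_j\Big).
\end{equation}
In both cases $\zeta_n\sum_{i<n}\rho_i=O(\rho_n)$. So Lemma~\ref{lem:rec} proves the first claim.

In the i.i.d.\ case with $n$ large, the $2k$ intervals $[r_i,r_{i+1}]$ are good independently of each other and of $\mu_{r_0}$, each with probability at least $\frac12$. Let $M$ be the number of good ones. Then $\|(1-\theta/2)^M\|_{L^2(\PP)}\le\eta$, and
\[
\mu_n\le(1-\tfrac\theta2)^M\mu_{r_0}+2kW(x_{0,r_0})+\sum_{i<2k}x_{r_i,r_{i+1}}\sum_{j<r_i}\mu_j.
\]
The factors in each product are independent. Hence the numbers $\|\mu_n\|_{L^2(\PP)}$ satisfy \eqref{eq:murec}, and Lemma~\ref{lem:rec} applies again.
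\end{proof}

By \eqref{eq:w}, this proves the upper bounds in Theorem~\ref{thm:que}(a). Combining the two cases, we get a measurable, a.s.\ finite $C_0(\omega)$ such that
\begin{equation}\label{eq:mix}
\|P_{0,n}\phi-m(\phi)h_n\|_1\le C_0(\omega)\,n\zeta_n\|\phi\|_\infty\qquad\text{for all bounded }\phi\in\D.
\end{equation}
By density, the left side tends to $0$ for all $\phi\in L^1$. If $h'_\omega$ is another equivariant family, then $\|h'_{\sigma^n\omega}-h_n\|_1$ is stationary and tends to $0$, so it vanishes.

In the i.i.d.\ case put $h=\E h_\omega$. Averaging gives
\begin{equation}\label{eq:annmix}
\|P^n\phi-m(\phi)h\|_1\to0\qquad\text{for all }\phi\in L^1.
\end{equation}
So $h$ is the unique stationary density. Its positivity and continuity are proved in Section~\ref{sec:ren}.

\subsection{Step 2}

\begin{lemma}\label{lem:mass}
The constant $\kappa=\frac12\E h_\omega(\frac12+)$ is positive, and a.s.\ $\int_0^xh_\omega\sim\kappa\Sigma_\omega(x)$ as $x\to0$.
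\end{lemma}

\begin{proof}
Apply \eqref{eq:last} to $h_0=P_{-k,0}h_{-k}$. By Lemma~\ref{lem:h}, $\int_0^xL_{-k,0}h_{-k}\le\sum_{j\le-k}g_{j,0}(x)$, which tends to $0$ as $k\to\infty$. Therefore
\[
\int_0^xh_0=\sum_{j\le0}\int_0^{g_{j,0}(x)}Rh_{j-1}.
\]
If $\kappa$ were zero, every term would vanish, so $\kappa>0$.

For $x\le\eta$, the $j$th term lies between $g_{j,0}(x)Rh_{j-1}(\eta)$ and $g_{j,0}(x)Rh_{j-1}(0+)$. The weights $g_{j,0}(x)$ decrease as $j\to-\infty$. The largest weight is $x$, and $x=o(\Sigma_\omega(x))$ because $g_{j,0}'(0)=1$ for all $j$. Summation by parts shows that averages with such weights converge to the Ces\`aro limit, when that limit exists. By Birkhoff's theorem, all limit points of $\int_0^xh_0/\Sigma_\omega(x)$ therefore lie between $\E Rh_0(\eta)$ and $\E Rh_0(0+)=\kappa$. Let $\eta\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:que}(a) and (c)]
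Only the lower bounds remain. Let $\alpha>0$ and consider case (II). By \eqref{eq:last} and \eqref{eq:w},
\[
D_n\ge\int_0^{x_{n,2n}}w_n\ge\int_0^{x_{0,2n}}h_0-x_{n,2n}\Big(1+\sum_{s<n}\mu_s\Big).
\]
The subtracted term is $O(n^{-1/a}\sum_{s\le n}s^{1-1/a})$, which is $o(n^{1-1/\alpha})$ when $a>\alpha$ is close to $\alpha$. Also $\Sigma_\omega(x_{0,2n})\ge nx_{-n,2n}\ge ng_\alpha^{3n}(1)\asymp n^{1-1/\alpha}$. So Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:lower}
D_n\ge(\kappa+o(1))\,n\,x_{-n,2n},
\end{equation}
and (a) follows.

For (c), choose $\alpha_i>\alpha$ decreasing to $\alpha$ with $\nu((0,\alpha_i))\le2^{-i}$. By \eqref{eq:det} there are increasing integers $n_i$ with $g_{\alpha_i}^{3n_i}(1)\ge i\,n_i^{-1/\alpha+\epsilon_{n_i}}$. Take a measurable $e:(\alpha,\infty)\to(0,1]$ with $e\le1/n_i$ on $(\alpha,\alpha_i)$ for all $i$.

Consider the Markov chain that stays at $\gamma$ with probability $1-e(\gamma)$, and otherwise takes a new value with law $e\,d\nu/\int e\,d\nu$. It preserves $\nu$, and its bounded harmonic functions are constant. So its stationary law $\PP$ is ergodic. The probability that $\omega_j<\alpha_i$ for some $-n_i\le j<2n_i$ is at most
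\[
\nu((0,\alpha_i))+3n_i\int_{(\alpha,\alpha_i)}e\,d\nu\le4\cdot2^{-i}.
\]
By Borel--Cantelli, a.s.\ $x_{-n_i,2n_i}\ge g_{\alpha_i}^{3n_i}(1)$ for all large $i$. Now apply \eqref{eq:lower}.
\end{proof}

\subsection{Step 3}

Assume the hypotheses of Theorem~\ref{thm:que}(b), and take $\zeta_n=\xi(n)$. In case (I) the series $A_\omega=w_0(0+)+\sum_{s\ge0}Rw_s(0+)$ is dominated by $1+\sum\mu_s<\infty$. Define
\[
U_n=A_\omega L_{0,n}1\quad\text{in case (I)},\qquad U_n=L_{0,n}h_0\quad\text{in case (II)}.
\]
In case (I), $m(U_n)=A_\omega x_{0,n}$ and $x_{0,n}\sim\xi(n)$. In case (II), Lemma~\ref{lem:mass} and Proposition~\ref{prop:x}(c) give $m(U_n)\sim\kappa\sum_{j\le0}x_{j,n}\sim c_n$. So in both cases $m(U_n)/\rho_n$ converges.

\begin{proposition}\label{prop:exp}
Outside a null set that does not depend on $u,v$,
\[
\|w_n-U_n+m(U_n)h_n\|_1=o(\rho_n).
\]
\end{proposition}

\begin{proof}
Fix a rational $\epsilon\in(0,\frac12)$. Choose $N$, and then $J$, so that
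\[
G'=\Big\{\omega:\ \sum_{j\le-N}x_{j,0}\le\epsilon,\quad C_0(\omega)J\xi(J)\le\epsilon/N\Big\}
\]
has positive probability. For large $n$ there is $t\in[(1-\epsilon)n,n-J]$ with $\sigma^t\omega\in G'$. Below, $n$ is large and the constants $C$ do not depend on $\epsilon$, $N$ or $J$. By \eqref{eq:last},
\[
w_t=L_{0,t}w_0+\sum_{s<t}L_{s+1,t}Rw_s=E_1+E_2+E_3.
\]
Here $E_1$ consists of $L_{0,t}w_0$ and the terms with $s<t/2$. The terms with $t/2\le s<t-N$ form $E_2$, and the last $N$ terms form $E_3$. The term with index $s$ has $L^1$ norm at most $\mu_sx_{s+1,t}$.

\emph{Early terms.} We claim that $\|E_1-U_t\|_1=o(\rho_n)$. For $s<t/2$ we have $x_{s+1,t}\le C\xi(n)$. In case (II) the norm is thus at most $C\xi(n)(1+\sum_{s<n}\mu_s)=o(n\xi(n))$.

In case (I), note that $L_{0,t}1=L_{s+1,t}g'_{0,s+1}$ and $g'_{0,s+1}(0)=1$. So for fixed $s$,
\[
\|L_{s+1,t}Rw_s-Rw_s(0+)L_{0,t}1\|_1=\int_0^{x_{s+1,t}}|Rw_s-Rw_s(0+)g'_{0,s+1}|=o(\xi(n)).
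\]
For $s<t/2$ this quantity is at most $C\mu_s\xi(n)$, and $\sum\mu_s<\infty$. Likewise $\|L_{0,t}w_0-w_0(0+)L_{0,t}1\|_1=o(\xi(n))$. Dominated convergence proves the claim.

\emph{Middle terms.} Since $\sigma^t\omega\in G'$, we have $\|E_2\|_1\le\epsilon\mu_{\lceil t/2\rceil}\le C\epsilon\rho_n$.

\emph{Recent terms.} Writing $w_s=u_s-v_s$ shows that $E_3$ is a difference of two elements of $\D$, each bounded by $N\mu_{t-N}$. Apply \eqref{eq:mix} at $\sigma^t\omega$ for $J$ steps. The remaining steps do not increase the $L^1$ norm, so
\[
\|P_{t,n}E_3-m(E_3)h_n\|_1\le2\epsilon\mu_{t-N}\le C\epsilon\rho_n.
\]
Since $m(w_t)=0$, we also have $|m(E_3)+m(U_t)|\le C\epsilon\rho_n$.

Together these estimates give $\|w_n-P_{t,n}U_t+m(U_t)h_n\|_1\le C\epsilon\rho_n$. Finally, $P_{t,n}U_t-U_n=(P_{t,n}-L_{t,n})U_t$ has constant sign, so its norm is $|m(U_t)-m(U_n)|$. This is at most $C\epsilon\rho_n$, because $m(U_n)/\rho_n$ converges and $\rho_n$ is regularly varying. As $\epsilon$ is arbitrary, the proposition follows.
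\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:que}(b)]
Let $\lambda_n$ be the probability density proportional to $L_{0,n}1$ in case (I), and to $L_{0,n}h_0$ in case (II). Proposition~\ref{prop:exp} says that, in $L^1(m)$,
\begin{equation}\label{eq:profile}
\text{(I)}\ \ w_n=A_\omega\xi(n)(\lambda_n-h_n)+o(\xi(n)),\qquad
\text{(II)}\ \ h_n-P_{0,n}1=c_n(\lambda_n-h_n)+o(c_n).
\end{equation}

Let $n'=\lceil(1+\epsilon)n\rceil$. The interval $(0,x_{n,n'}]$ shrinks to $0$. By \eqref{eq:last}, its $\lambda_n$-mass is asymptotic to $\rho_{n'}/\rho_n$, whose limit is at least $(1+\epsilon)^{-1/\alpha}$. By Lemma~\ref{lem:h}, its $h_n$-mass is at most $\sum_{j\le n}x_{j,n'}$, which tends to $0$. Since $\epsilon$ is arbitrary,
\[
m(\psi\lambda_n)\to\psi(0),\qquad\|\lambda_n-h_n\|_1\to2.
\]

Every $\phi\in\BV$ with $m(\phi)=0$ is a multiple of some $u-v$ as in case (I), so this proves (ii). For (i), write
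\[
P_{0,n}\phi-m(\phi)h_n=P_{0,n}(\phi-m(\phi))-m(\phi)(h_n-P_{0,n}1)
\]
and use $\xi(n)=o(c_n)$.

For (iii), apply (i) to $(\phi-\phi(0))h_0$. This function is in $\BV$, because
\begin{equation}\label{eq:bv}
\operatorname{var}\big((\phi-\phi(0))h_0\big)\le\operatorname{Lip}(\phi)\Big(m(h_0)+\int x\,|dh_0(x)|\Big)\le2\operatorname{Lip}(\phi).
\end{equation}
Subtracting the constant $\phi(0)$ does not change the covariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
By Proposition~\ref{prop:upper}, $\|w_n\|_1/\rho_n$ is bounded in $L^2(\PP)$, and the series for $A_\omega$ converges absolutely in $L^2(\PP)$. So the normalised errors in \eqref{eq:profile} are uniformly integrable, and we may take expectations. In case (II) this gives
\[
h-P^n1=c_n(\E\lambda_n-h)+o(c_n).
\]

In case (I) we claim that $\E[(A_\omega-\E A_\omega)(\lambda_n-h_n)]\to0$ in $L^1(m)$. It suffices to check this with $A_\omega$ replaced by a partial sum, which is a bounded function of $\omega_0,\dots,\omega_{S-1}$ for some $S$. Since $g'_{0,S}(0)=1$, we have $\|\lambda_n-L_{S,n}1/x_{S,n}\|_1\to0$ almost surely. Also $\|h_n-P_{S,n}1\|_1\to0$ almost surely. Both approximations are independent of $\omega_0,\dots,\omega_{S-1}$, which proves the claim. As $\E A_\omega=A(w_0)$, we obtain
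\[
P^nw_0=A(w_0)\xi(n)(\E\lambda_n-h)+o(\xi(n)).
\]

In both cases $\E\lambda_n$ converges weakly to the point mass at $0$, so $\|\E\lambda_n-h\|_1\to2$. Statements (i)--(iii) now follow as in the previous proof.
\end{proof}

\section{Scalar Renewal Theory}

In this section the parameters are i.i.d.\ and $\alpha>0$ is arbitrary.

\subsection{Renewal at the constant density}\label{sec:ren}

Put $L=\int L_\gamma\,d\nu$ and $\chi=\int(2+\gamma)^{-1}d\nu\in(0,\frac12)$, so that $Lu(1)=\chi u(\frac12)$. The linear operator $Qu=Pu-Pu(1)$ preserves $\D$. For $v\in\D$ and $n\ge1$ let
\[
p_n(v)=PQ^{n-1}v(1)=m(Q^{n-1}v)-m(Q^nv).
\]
By induction,
\begin{equation}\label{eq:renewal}
P^nv=Q^nv+\sum_{k=1}^np_k(v)P^{n-k}1.
\end{equation}
Write $d_n=\xi(n)/n$.

\begin{proposition}\label{prop:Q}
Let $v\in\D$ be bounded and let $x\in(0,1]$. Then $Q^nv(x)=O(d_n)$, $p_n(v)=O(d_n)$ and $\sum_np_n(v)=m(v)$. The function $\tilde h=\sum_{n\ge0}Q^n1\ge1$ is continuous on $(0,1]$, and
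\[
P\tilde h=\tilde h,\qquad m(Q^n1)\sim\tfrac12\tilde h(\tfrac12)\xi(n).
\]
\end{proposition}

\begin{proof}
\emph{The left branch.} Let $\ell_n=m(L^n1)=\E x_{0,n}$. By Proposition~\ref{prop:x}(b), $\ell_n\sim\xi(n)$. We have $y-g_\gamma(y)\le y(2y)^\gamma$ and $\Lambda(\xi(n))\sim1/(\alpha n)$. So the same proposition gives
\[
\ell_n-\ell_{n+1}=\E[x_{0,n}-g_{\omega_{-1}}(x_{0,n})]\le\E[x_{0,n}\Lambda(x_{0,n})]=O(d_n).
\]
On the other hand,
\[
\ell_{n+1}-\ell_{n+2}=\int\!\!\int_{g_\gamma(1/2)}^{1/2}L^n1\,dm\,d\nu\ge L^n1(\tfrac12)\int\big(\tfrac12-g_\gamma(\tfrac12)\big)d\nu.
\]
Hence $L^n1(\frac12)=O(d_n)$.

\emph{The bound at $\frac12$.} We use a first-step decomposition; a similar one appears in \cite[Lemma A.1]{KW}. Let $\Pi u(y)=u(\max\{y,\frac12\})$ and $\hat L=L(\mathrm{Id}-\Pi)$. Both preserve $\D$, and $\frac12u(\frac12)\le m(\Pi u)\le u(\frac12)$ for $u\in\D$. Since $u-\Pi u$ vanishes on $[\frac12,1]$, we have $Q=\hat L+Q\Pi$ and $m(\hat Lu)=m(u)-m(\Pi u)$. Define
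\[
z_n=\sup\{m(\Pi Q^nu):\ u\in\D,\ m(u)\le1,\ \|u\|_\infty\le6\}.
\]

For such a $u$ put $e_j=m(\Pi\hat L^ju)$. Then $\sum e_j\le1$ and $e_j\le6L^j1(\frac12)\le Cd_j$. The function $Q\Pi\hat L^ju$ has integral at most $(1-\chi)e_j$, and supremum at most $3e_j\le6(1-\chi)e_j$. From $Q^n=\hat L^n+\sum_{j<n}Q^{n-1-j}Q\Pi\hat L^j$ we get
\[
m(\Pi Q^nu)\le e_n+(1-\chi)\sum_{j<n}e_jz_{n-1-j}.
\]
So for each $\delta\in(0,1)$ and large $n$,
\[
z_n\le(1-\chi)\max_{\delta n\le i<n}z_i+C_\delta d_n\Big(1+\sum_{i<n}z_i\Big).
\]
Lemma~\ref{lem:rec}, with $\delta$ close to $1$, gives $z_n=O(d_n)$. Thus $p_{n+1}(v)\le Q^nv(\frac12)=O(d_n)$.

\emph{The bound at $x$.} Choose $j\ge1$ with $\PP(x_{0,j}\le x)>0$. There is $c>0$ such that $P^ju(1)\ge\E[u(x_{0,j})g'_{0,j}(1)]\ge cu(x)$ for all $u\in\D$. Apply \eqref{eq:renewal} to $Q^nv$ and evaluate at $1$. This gives $cQ^nv(x)\le\sum_{k=1}^jp_{n+k}(v)=O(d_n)$. In particular the series for $\tilde h$ converges locally uniformly, so $\tilde h$ is continuous.

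\emph{The tail.} We have $Q^{s+1}v=LQ^sv+y_s$, where $y_s=RQ^sv-p_{s+1}(v)$ and $\|y_s\|_\infty=O(d_s)$. Therefore
\[
m(Q^nv)=\E\int_0^{x_{0,n}}v+\sum_{s<n}\E\int_0^{x_{0,n-1-s}}y_s.
\]
The terms with $s>n/2$ contribute $O(d_n\sum_{k\le n}\ell_k)=o(\xi(n))$. For the others use Proposition~\ref{prop:x}(b) and dominated convergence. We obtain
\[
\frac{m(Q^nv)}{\xi(n)}\to v(0+)+\sum_{s\ge0}\big(\tfrac12Q^sv(\tfrac12+)-p_{s+1}(v)\big).
\]
In particular $m(Q^nv)\to0$, so $\sum p_n(v)=m(v)$. For $v=1$ the limit is then $\frac12\tilde h(\frac12)$. Summing $PQ^n1=Q^{n+1}1+p_{n+1}(1)$ over $n\ge0$ gives $P\tilde h=\tilde h$.
\end{proof}

Let $\tau$ be a random variable with $\Pr(\tau=n)=p_n(1)$. Then $\Pr(\tau=1)\ge\frac12$, $\Pr(\tau>n)=m(Q^n1)$ and $\E\tau=m(\tilde h)$. By Lemma~\ref{lem:rv}, $\E\tau<\infty$ exactly when $\alpha<1$. In that case uniqueness of the stationary density gives
\begin{equation}\label{eq:tail}
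h=\tilde h/\E\tau,\qquad\Pr(\tau>n)\sim\kappa\,\xi(n)\,\E\tau.
\end{equation}
This proves the positivity and continuity asserted in Theorem~\ref{thm:ann}.

\subsection{Infinite stationary measure}

We use the strong renewal theorem in the following form. Let $\tau\ge1$ be integer valued and aperiodic, with $\E\tau=\infty$. Suppose that $\Pr(\tau>n)$ is regularly varying with index $-\beta\in[-1,0)$, and that $\Pr(\tau=n)=O(\Pr(\tau>n)/n)$. Let $\upsilon_n$ be its renewal sequence. If $\beta<1$, then $1/\upsilon_n\sim\Gamma(\beta)\Gamma(1-\beta)\,n\Pr(\tau>n)$ \cite{Doney}. If $\beta=1$, then $1/\upsilon_n\sim\sum_{k\le n}\Pr(\tau>k)$ \cite{Erickson}.

\begin{proof}[Proof of Theorem \ref{thm:inf}]
By Proposition~\ref{prop:Q}, this theorem applies with $\beta=1/\alpha$, and gives $a_n\upsilon_n\to2/\tilde h(\frac12)$. So $\upsilon_n$ is regularly varying with index $1/\alpha-1>-1$.

If $z_k=O(d_k)$ and $y_n/\upsilon_n\to y$, then
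\[
\frac1{\upsilon_n}\sum_{k\le n}z_ky_{n-k}\to y\sum_kz_k.
\]
Indeed, dominated convergence handles $k\le n/2$, and the other terms contribute $O(nd_n)=o(1)$.

Solving \eqref{eq:renewal} for $v=1$ gives $P^n1=\sum_{k\le n}\upsilon_{n-k}Q^k1$. Hence $P^n1/\upsilon_n\to\tilde h$. Since $d_n=o(\upsilon_n)$, \eqref{eq:renewal} then gives $P^nv/\upsilon_n\to m(v)\tilde h$ for bounded $v\in\D$. By monotonicity, all the bounds used are uniform on each $[x,1]$. This proves the convergence, with $h=2\tilde h/\tilde h(\frac12)$.

As $a_n\to\infty$, approximation shows that $\int_x^1|P^n\phi|\to0$ for all $\phi\in L^1$ and $x>0$. So no probability density is stationary.
\end{proof}

\subsection{Gaussian and stable limits}

Let $\alpha<1$ and $Y=(\frac12,1]$.

\begin{lemma}\label{lem:words}
Under $\PP\otimes m$, the sequence $(1_Y(f^j_\omega x))_{j\ge0}$ has the law of a concatenation of i.i.d.\ finite words. The length of a word has the law of $\tau$. The number $V$ of ones in a word has exponential tails, and $\E V=\pi(Y)\E\tau$.
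\end{lemma}

\begin{proof}
Put $M_0=L$, $M_1=R$ and $Q_iu=M_iu-M_iu(1)$. Each $Q_i$ preserves $\D$, and $Q_0+Q_1=Q$. For a word $\wa=i_1\dots i_n$ write $M_\wa=M_{i_n}\cdots M_{i_1}$, and define $Q_\wa$ in the same way. The sequence in the lemma begins with $\wa$ with probability $m(M_\wa1)$.

Give the word $\wa i$ the weight $p(\wa i)=M_iQ_\wa1(1)$. The words of length $n$ have total weight $p_n(1)$, so $p$ is a probability on non-empty words. We have
\[
m(Q_\wa1)=\sum_{i=0,1}\big(p(\wa i)+m(Q_{\wa i}1)\big)
\]
and $m(Q^n1)\to0$. Therefore $m(Q_\wa1)$ is the probability that $\wa$ is a proper prefix of a word with law $p$.

Substitute $M_iu=Q_iu+M_iu(1)\cdot1$ in each factor of $M_\wa$. This writes $m(M_\wa1)$ as the sum of $p(\wa_1)\cdots p(\wa_k)\,m(Q_{\wa'}1)$ over all factorisations $\wa=\wa_1\cdots\wa_k\wa'$, where $k\ge0$ and only $\wa'$ may be empty. That sum is the probability that an i.i.d.\ concatenation begins with $\wa$.

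A word with law $p$ begins with $\wa1$ with probability
\[
m(RQ_\wa1)\le\tfrac12Q_\wa1(\tfrac12)=p(\wa0)/(2\chi).
\]
Summing over the words $\wa$ with exactly $k$ ones gives $\Pr(V>k)\le\Pr(V=k)/(2\chi)$. So $V$ has exponential tails. Summing the left side over all $\wa$ gives $\E V=m(R\tilde h)=\pi(Y)\E\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
The one-sided skew product $F(\omega,x)=(\sigma\omega,f_{\omega_0}x)$ preserves $\nu^{\mathbb N_0}\otimes\pi$. Its transfer operator $\hat P$ acts on functions of $x$ by $\hat P\phi=P(\phi h)/h$. Also $\hat P^k$ sends functions of $(\omega_0,\dots,\omega_{k-1},x)$ to functions of $x$. By \eqref{eq:annmix}, $F$ is mixing.

We use two facts about ergodic probability preserving maps. First, a bounded centred $\phi$ with $\sum_n\|\hat P^n\phi\|_{L^1}<\infty$ satisfies the central limit theorem \cite{Liverani}. Second, a distributional limit of $S_n/B_n$ with $B_n\to\infty$ is unchanged on passing to an equivalent probability \cite{Eagleson}. So in each part we may work with either $m$ or $\pi$.

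(i) By \eqref{eq:bv} applied to $h$, the function $\phi h-\phi(0)(h-1)$ is in $\BV$, and its integral is zero. Theorem~\ref{thm:ann} gives $\|P^n(\phi h)\|_1=O(|\phi(0)|c_n+\xi(n))$. This is summable in both stated cases.

(ii) and (iii). By Lemma~\ref{lem:rv}, $\int_0^\infty t\xi(t)\,dt=\infty$, and $B_n/\sqrt n\to\infty$ in both cases. Write
\[
\phi=\frac{\phi(0)}{\pi(Y)}(\pi(Y)-1_Y)+\tilde\phi.
\]
Then $\tilde\phi h\in\BV$ and $m(\tilde\phi h)=0$. By Theorem~\ref{thm:ann}(ii) the correlations of $\tilde\phi$ are summable, so its Birkhoff sums are $O(\sqrt n)$ in probability and can be ignored.

Let $\tau_i$ and $V_i$ be the length and the number of ones of the $i$th word in Lemma~\ref{lem:words}. Let $K_n$ be the number of words completed by time $n$, so that $K_n/n\to1/\E\tau$ almost surely. The incomplete word has length $l$ with probability at most $\Pr(\tau>l)$, so its length is tight. Up to a tight error, the Birkhoff sum of $\pi(Y)-1_Y$ therefore has the law of
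\[
\pi(Y)\sum_{i\le K_n}(\tau_i-\E\tau)-\sum_{i\le K_n}(V_i-\E V).
\]
The second sum is $O(\sqrt n)$ in probability, by Kolmogorov's inequality.

By \eqref{eq:tail}, in case (iii) we have $(n/\E\tau)\Pr(\tau>yB_n)\to y^{-1/\alpha}$ for $y>0$. In case (ii), $\E[\tau^2;\tau\le y]\sim2\kappa\,\E\tau\int_0^yt\xi(t)\,dt$ is slowly varying, and $(n/\E\tau)\,\E[\tau^2;\tau\le B_n]\sim B_n^2$. These are the classical conditions \cite[XVII.5]{Feller} under which
\[
B_n^{-1}\sum_{i\le n/\E\tau}(\tau_i-\E\tau)
\]
converges to $\mathcal Z$ and to $\mathcal N(0,1)$, respectively. The partial sum process then converges to a L\'evy process \cite{Skorokhod}, which has no fixed discontinuities. So $n/\E\tau$ may be replaced by $K_n$, and the theorem follows.
\end{proof}

\end{document}
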